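\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\Omega}
\newcommand{\disc}{\mathcal{D}}
\newcommand{\mesh}{\mathcal{T}}
\newcommand{\Proj}{\mathcal{P}_{\mesh}}
\newcommand{\PrV}{\mathrm{Pr}_V}
\newcommand{\Pab}{P_{[a,b]}}
\newcommand{\Uad}{\mathcal{U}_{\rm ad}}
\newcommand{\Uh}{\mathcal{U}_h}
\newcommand{\XD}{X_{\disc,0}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rh}{\mathcal{R}_h}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\bu}{\overline{u}}
\newcommand{\by}{\overline{y}}
\newcommand{\bp}{\overline{p}}
\newcommand{\ud}{\overline{u}_d}
\newcommand{\yd}{\overline{y}_d}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\Epde}{E_{\rm pde}}
\newcommand{\Eopt}{E_{\rm opt}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\assum}[1]{{\rm\textbf{(A#1)}}}
\DeclareMathOperator{\dv}{div}
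\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Super-convergence without assumptions on the active set]{Quadratic super-convergence of gradient schemes for optimal control problems, without assumptions on the active set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Box-constrained distributed control problems for diffusion equations are discretised by a gradient scheme with piecewise constant controls. The errors on the state, the adjoint and the post-processed control are bounded by the errors of the scheme on two uncoupled diffusion equations, plus a term of order $h^2$. Nothing is assumed on the active set. For conforming schemes, the result holds in every dimension, on every bounded open set, for every bounded measurable uniformly elliptic matrix $A$ and every measurable partition, provided that the desired control $\ud$ is an $H^1$ function with $\dv(A\nabla\ud)\in L^2$. For non-conforming $\mathbb{P}_1$ finite elements and mixed-hybrid mimetic finite differences on convex domains, it gives the full rate $h^2$ on locally refined meshes. Examples show that this rate is optimal, and that the condition on $\ud$ cannot be replaced by smoothness of $\ud$.
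\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the accuracy of piecewise constant controls for elliptic control problems with box constraints. Such controls converge at order $h$ in $L^2$. Meyer and R\"osch \cite{MR} discovered that the order $h^2$ can be recovered by inserting the discrete adjoint state into the projection formula for the control. We show that this gain does not depend on the geometry of the active set or on the shape of the cells that carry the control.

\medskip

We work with the gradient discretisation method (GDM) \cite{GDM}, in which a scheme is specified by a space of unknowns and two reconstruction operators. A single proof then covers conforming, non-conforming and mimetic methods.

The analysis in \cite{MR} concerns conforming $\mathbb{P}_1$ finite elements in two dimensions. It relies on a structural assumption: the cells that contain both active and inactive points have total measure $\mathcal O(h)$, and the optimal control is Lipschitz continuous on them. Hypotheses of this type recur in later work, for instance on graded meshes of non-convex polygons \cite{ARW} and for pointwise tracking \cite{BMV}. The variational discretisation of Hinze \cite{Hinze} reaches the order $h^2$ without them, but its controls are not piecewise polynomial on the mesh.

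The closest work to ours is that of Droniou, Nataraj and Shylaja \cite{DNS}, who carried the post-processing over to the GDM in dimension $n\le3$. Under the structural assumption and a discrete Sobolev inequality, they obtain the rates $h^{2-\epsilon}$ for $n=2$ and $h^{11/6}$ for $n=3$ \cite[Theorem 3.4]{DNS}. They reach $h^2$ under an additional $L^\infty$ bound on the scheme, which they verify on quasi-uniform meshes \cite[Theorem 3.5]{DNS}. Their approach is extended to pure Neumann problems in \cite{DNS2} and to fourth order problems in \cite{Shy}. We are not aware of an earlier proof of the rate $h^2$ for post-processed piecewise constant controls that avoids the structural assumption.

\medskip

We obtain the rate $h^2$ without the structural assumption, the Sobolev inequality, the $L^\infty$ bound or quasi-uniformity. The new ingredient is Theorem \ref{th:comm}: for a function $g$ that solves an elliptic equation, truncating $g$ and truncating its cell averages give results that differ by $\mathcal O(h^2)$ in $H^{-1}$. The underlying fact is classical. Truncation creates second derivatives that are measures of controlled mass, as expressed by Kato's inequality \cite{Kato} and by Savar\'e's theorem on the positive part \cite{Savare}. We use this fact through the resolvent of the diffusion operator and Aronson's lower bound on its heat kernel \cite{Aronson}, so that no elliptic regularity is needed. The passage from this estimate to the control problem follows the monotonicity argument of \cite{MR,DNS}, with cell averages in place of values at centroids. Only Dirichlet boundary conditions (BC) are considered.

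\medskip

The rest of this introduction presents the model and two consequences of the analysis. Section \ref{sec:GDM} describes the schemes. The main results are stated and discussed in Section \ref{sec:main}, and proved in Section \ref{sec:proofs}. Section \ref{sec:ex} contains examples showing that they are sharp. An appendix, Section \ref{sec:app}, estimates the two parameters that enter the error bounds.

\subsection{The optimal control problem for homogeneous Dirichlet BC}

Let $\O\subset\R^n$, $n\ge1$, be a bounded open set. Let $A$ be a measurable field of symmetric matrices on $\O$, with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$, and set $L=-\dv(A\nabla\,\cdot\,)$. The norm and scalar product of $L^2(\O)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$. Given $f,\yd,\ud\in L^2(\O)$, $\alpha>0$ and $-\infty\le a<b\le\infty$, the problem is
\begin{equation}\label{ocp}
\min_{u\in\Uad}\ \frac12\|y-\yd\|^2+\frac\alpha2\|u-\ud\|^2
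\quad\mbox{subject to}\quad y\in H^1_0(\O),\ \ Ly=f+u,
\end{equation}
where $\Uad=\{u\in L^2(\O):a\le u\le b\mbox{ a.e.}\}$.

For $F\in L^2(\O)$, let $\G F\in H^1_0(\O)$ be the weak solution of $L\psi=F$. Set $\Pab(s)=\min(b,\max(a,s))$. Problem \eqref{ocp} has a unique solution $(\by,\bu)$. Together with the adjoint state $\bp$, it is characterised by (see \cite[Chapter 2]{Tro})
\begin{equation}\label{kkt}
\by=\G(f+\bu),\qquad \bp=\G(\by-\yd),\qquad \bu=\Pab(\ud-\alpha^{-1}\bp).
\end{equation}

\subsection{Two particular cases of our main results}

Take $\ud=0$ for simplicity. The control is approximated by piecewise constant functions on a mesh of size $h$. If $\bp_h$ is the discrete adjoint state, the post-processed control is $\tu_h=\Pab(-\alpha^{-1}\bp_h)$.

\begin{itemize}
\item \emph{The schemes of \cite{DNS}.} Let $\O$ be a convex polytope in dimension 2 or 3, and let $A$ be Lipschitz continuous. For non-conforming $\mathbb{P}_1$ finite elements (nc$\mathbb{P}_1$) on any shape-regular family of meshes, and for all $f,\yd\in L^2(\O)$,
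\begin{equation}\label{intro.rate}
\|\bu-\tu_h\|\le Ch^2 .
\end{equation}
For mixed-hybrid mimetic finite differences (hMFD) and $f,\yd\in H^1(\O)$, the same bound holds with $\bu$ replaced by its values at the centroids of the cells.
\smallskip
\item \emph{Rough problems.} Let $n$, $\O$ and $A$ be arbitrary, and let the cells be arbitrary measurable sets. Then \eqref{intro.rate} holds for every conforming Galerkin method that is first order accurate in the energy norm for $L^2$ source terms. Such a method always exists, with one unknown per cell.
\end{itemize}
In both cases $C$ is independent of the active set. See Corollaries \ref{cor:conf} and \ref{cor:nc}.

\section{The gradient discretisation method for the control problem}\label{sec:GDM}

\begin{definition}[Gradient discretisation, \cite{GDM}]
A gradient discretisation (GD) is a triple $\disc=(\XD,\Pi_\disc,\nabla_\disc)$, where $\XD$ is a finite dimensional real vector space, the maps $\Pi_\disc:\XD\to L^2(\O)$ and $\nabla_\disc:\XD\to L^2(\O)^n$ are linear, and $\nabla_\disc$ is injective. It is called conforming if $\XD\subset H^1_0(\O)$, $\Pi_\disc={\rm Id}$ and $\nabla_\disc=\nabla$.
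\end{definition}

The gradient scheme for $L\psi=F$ seeks $\psi_\disc\in\XD$ such that
\begin{equation}\label{gs}
(A\nabla_\disc\psi_\disc,\nabla_\disc v)=(F,\Pi_\disc v)\qquad\forall v\in\XD .
\end{equation}
We write $\G_\disc F=\Pi_\disc\psi_\disc$. The operator $\G_\disc$ is self-adjoint on $L^2(\O)$, since $A$ is symmetric.

By a \emph{mesh} we mean any finite partition $\mesh$ of $\O$, up to a null set, into measurable sets of positive measure. Its size is $h=\max_{K\in\mesh}\diam(K)$. Let $\Uh$ be the space of functions that are constant on each $K\in\mesh$, and let $\Proj$ be the $L^2$-orthogonal projector onto $\Uh$, which takes the average on each cell. The mesh need not be related to $\disc$.

The discrete control problem of \cite{DNS} is \eqref{ocp} with $\Uad$ replaced by $\Uad\cap\Uh$ and $y$ replaced by $\G_\disc(f+u)$. Its unique solution is characterised by
\begin{equation}\label{kkt.h}
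\begin{gathered}
\Pi_\disc\by_\disc=\G_\disc(f+\bu_h),\qquad \Pi_\disc\bp_\disc=\G_\disc(\Pi_\disc\by_\disc-\yd),\\
\bu_h=\Pab\big(\Proj(\ud-\alpha^{-1}\Pi_\disc\bp_\disc)\big),
\end{gathered}
\end{equation}
where $\by_\disc,\bp_\disc\in\XD$ solve \eqref{gs} with the indicated source terms.

\subsection{Results on the GDM for elliptic PDEs}

The coercivity constant and the limit-conformity defect of $\disc$ are
\[
C_\disc=\max_{v\ne0}\frac{\|\Pi_\disc v\|}{\|\nabla_\disc v\|},\qquad
W_\disc(\varphi)=\max_{v\ne0}\frac{|(\Pi_\disc v,\dv\varphi)+(\nabla_\disc v,\varphi)|}{\|\nabla_\disc v\|}.
\]
We also measure the distance of $\disc$ to conformity at the scale $h$, by
\begin{equation}\label{def.kappa}
\kappa=\sup_{v\in\XD\setminus\{0\}}\ \inf_{w\in H^1_0(\O)}\frac{h^{-1}\|\Pi_\disc v-w\|+\|\nabla w\|}{\|\nabla_\disc v\|}.
\end{equation}
This number is always finite and does not depend on $A$. For $F\in L^2(\O)$, set
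\[
\|F\|_{-1}=\sup_{w\in H^1_0(\O)\setminus\{0\}}\frac{(F,w)}{\|\nabla w\|},\qquad
\|F\|_{-1,\disc}=\max_{v\ne0}\frac{(F,\Pi_\disc v)}{\|\nabla_\disc v\|}.
\]
Taking $v=\psi_\disc$ in \eqref{gs} gives
\begin{equation}\label{stab}
\|\G_\disc F\|\le\lambda^{-1}C_\disc\|F\|_{-1,\disc}\le\lambda^{-1}C_\disc^2\|F\|.
\end{equation}
Writing $(F,\Pi_\disc v)=(F,\Pi_\disc v-w)+(F,w)$ gives
\begin{equation}\label{dual}
\|F\|_{-1,\disc}\le\kappa\max\big(h\|F\|,\|F\|_{-1}\big).
\end{equation}

Throughout, $X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $n$, $\lambda$, $\Lambda$ and upper bounds of $\diam(\O)$ and $C_\disc$. In particular, $C$ does not depend on $\mesh$, $a$ or $b$. Functions of $H^1_0(\O)$ are extended by zero to $\R^n$.

\section{Main results: weak norm estimate and super-convergence}\label{sec:main}

\subsection{Weak norm estimate for truncated averages}

Let $\cH=H^1(\R^n)+\R$. This space is stable under composition with Lipschitz functions. Define
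\[
\cZ=\{z\in\cH: Lz\in L^2(\O)\mbox{ in }\O\},\qquad |z|_\cZ=\|\nabla z\|_{L^2(\R^n)}+\|Lz\|.
\]
No boundary condition is imposed. We say that a function on $\O$ belongs to $\cZ$ if it has an extension in $\cZ$. By \eqref{kkt}, the adjoint state always does, and
\begin{equation}\label{p.Z}
|\bp|_\cZ\lesssim\|\by-\yd\|.
\end{equation}

\begin{theorem}[Weak norm estimate]\label{th:comm}
Let $\mesh$ be a mesh and $g\in\cZ$. Then $r=\Pab(g)-\Pab(\Proj g)$ satisfies
\[
h\|r\|+\|r\|_{-1}\lesssim h^2|g|_\cZ .
\]
\end{theorem}

\subsection{Super-convergence for post-processed controls}

Let $V$ be a closed subspace of $L^2(\O)$ that contains $\Pi_\disc\XD$ and $\Uh$, and let $\PrV$ be the orthogonal projector onto $V$. Define
\begin{equation}\label{def.pp}
\begin{gathered}
\tu=\Pab\big(\PrV\ud-\alpha^{-1}\PrV\bp\big),\qquad
\tu_h=\Pab\big(\PrV\ud-\alpha^{-1}\Pi_\disc\bp_\disc\big),\\
\hu=\Pab\big(\Proj(\ud-\alpha^{-1}\bp)\big).
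\end{gathered}
\end{equation}
The choice $V=L^2(\O)$ is natural for finite elements, and gives $\tu=\bu$. If $\Pi_\disc$ is piecewise constant on $\mesh$, the choice $V=\Uh$ gives $\tu=\hu$ and $\tu_h=\bu_h$.

We compare the error of the discrete optimality system,
\[
\Eopt=\|\PrV\by-\Pi_\disc\by_\disc\|+\|\PrV\bp-\Pi_\disc\bp_\disc\|,
\]
with the error of the scheme on two uncoupled equations with exact source terms,
\[
\Epde=\|\PrV\by-\G_\disc(f+\bu)\|+\|\PrV\bp-\G_\disc(\by-\yd)\|.
\]
The cost of discretising the control is measured by
\begin{equation}\label{def.R}
\Rh=\alpha^{-1}h^2\|\by-\yd\|+\inf_{z\in\cZ}\big(\|\ud-z\|+h^2|z|_\cZ\big).
\end{equation}

\begin{theorem}[Super-convergence for post-processed controls I]\label{th:main}
For every GD, every mesh and all $f,\yd,\ud\in L^2(\O)$,
\begin{equation}\label{main.1}
\|\tu-\tu_h\|+\|\hu-\bu_h\|+\|\bu-\bu_h\|_{-1}+\Eopt\lesssim C\big(\Epde+(1+\kappa)\Rh\big),
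\end{equation}
and conversely
\begin{equation}\label{main.2}
\Epde\lesssim C\big(\Eopt+(1+\kappa)\Rh\big),
\end{equation}
where $C$ depends only on $\alpha$. If $\ud\in\cZ$, for example if $\ud$ is constant, then
\begin{equation}\label{main.3}
\Rh\le h^2\big(|\ud|_\cZ+\alpha^{-1}\|\by-\yd\|\big).
\end{equation}
\end{theorem}

The second result is stated in the terms of \cite{DNS}. The cells are now polytopes, each $K$ is star-shaped with respect to its centroid $\overline x_K$, and
\begin{equation}\label{reg}
\diam(K)\le\eta\rho_K\quad\forall K\in\mesh,
\end{equation}
where $\rho_K$ is the radius of the largest ball centred at $\overline x_K$ and contained in $K$. The first two assumptions of \cite{DNS} read as follows, with a constant $C_0$.
\begin{itemize}
\item[\assum{1}] To each $w\in H^2(\O)$ is associated $w_\mesh\in L^2(\O)$ such that, for all $v\in\XD$,
\begin{gather*}
|(w-w_\mesh,\Pi_\disc v)|\le C_0h^2\|w\|_{H^2(\O)}\|\Pi_\disc v\|,\\
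\|\Proj(w-w_\mesh)\|\le C_0h^2\|w\|_{H^2(\O)}.
\end{gather*}
If moreover $w=\G F$ with $F\in H^1(\O)$, then $\|\G_\disc F-w_\mesh\|\le C_0h^2\|F\|_{H^1(\O)}$.
\item[\assum{2}] For all $v\in\XD$, $\|\Pi_\disc v-\Proj\Pi_\disc v\|\le C_0h\|\nabla_\disc v\|$.
\end{itemize}

\begin{theorem}[Super-convergence for post-processed controls II]\label{th:II}
Assume that $\O$ is a Lipschitz domain, that $A$ is Lipschitz continuous, and that $\G$ is bounded from $L^2(\O)$ to $H^2(\O)$. Assume \eqref{reg}, \assum{1} and \assum{2}, and let $f,\yd\in H^1(\O)$ and $\ud\in H^2(\O)$. Then
\begin{multline*}
\big\|\Pab(\Proj\ud-\alpha^{-1}\bp_\mesh)-\Pab(\Proj\ud-\alpha^{-1}\Pi_\disc\bp_\disc)\big\|
+\|\by_\mesh-\Pi_\disc\by_\disc\|+\|\bp_\mesh-\Pi_\disc\bp_\disc\|\\
\le Ch^2\big(\|\ud\|_{H^2(\O)}+\|f+\bu\|_{H^1(\O)}+\|\by-\yd\|_{H^1(\O)}\big),
\end{multline*}
where $C$ depends only on $\O$, $A$, $\alpha$, $\eta$, $C_0$ and an upper bound of $C_\disc$.
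\end{theorem}

This is the conclusion of \cite[Theorem 3.5]{DNS}, without the structural assumption (called (A4) there), the discrete Sobolev inequality (A3), the $L^\infty$ bound or the restriction $n\le3$. Lipschitz continuity of $A$ and elliptic regularity are not listed in the abstract theorems of \cite{DNS}, but they are used there to verify \assum{1}. Theorem \ref{th:main} needs neither.

\subsubsection{Discussion on the assumptions}

The following proposition, proved in the appendix, bounds the two parameters of Theorem \ref{th:main}.

\begin{proposition}[Size of $\kappa$ and $\Rh$]\label{prop:par}
\leavevmode
\begin{itemize}
\item[(i)] If $\disc$ is conforming, then $\kappa\le1$.
\item[(ii)] If $\O$ is a Lipschitz domain and $W_\disc(\varphi)\le C_Wh\|\varphi\|_{H^1(\O)^n}$ for all $\varphi\in H^1(\O)^n$, then $\kappa\le C(1+C_W)$, with $C$ depending only on $\O$.
\item[(iii)] Let $\O$ be a Lipschitz domain, $\ud\in H^2(\O)$ and $\theta\in[0,1]$. If $\theta>0$, assume that $A\in C^{0,\theta}(\overline\O)$. Then, with $C$ depending only on $\O$, $A$ and $\theta$,
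\[
\Rh\le\alpha^{-1}h^2\|\by-\yd\|+Ch^{1+\theta}\|\ud\|_{H^2(\O)}.
\]
\end{itemize}
\end{proposition}

The hypothesis on $W_\disc$ in (ii) is the usual first order limit-conformity estimate. It holds on locally refined shape-regular meshes for nc$\mathbb{P}_1$ and hMFD schemes \cite[Chapters 9 and 13]{GDM}. Section \ref{sec:ex} shows that the exponent $1+\theta$ in (iii) is the true one, over the whole range of $\theta$.

\begin{remark}[The structural assumption can fail for smooth data]
Let $E$ be a compact nowhere dense set of positive measure, and let $U$ be open with $E\subset U\Subset\O$. Choose $g\in C_c^\infty(\O)$, $g\ge0$, with $\{g>0\}=U\setminus E$. Take $A={\rm Id}$, $a=0$, $b=\infty$, $\ud=0$, $f=-g$ and $\yd=-\alpha\Delta g$. Then $(\by,\bp,\bu)=(0,-\alpha g,g)$ solves \eqref{kkt}. Every polytopal cell $K$ with $|K\cap E|>0$ has active and inactive parts of positive measure. These cells have total measure at least $|E|$, however small $h$ is.
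\end{remark}

\subsubsection{Application to conforming methods, nc$\mathbb{P}_1$ and hMFD}

For a conforming GD, set
\[
\sigma_\disc=\sup_{\|F\|=1}\ \min_{v\in\XD}\|\nabla(\G F-v)\|.
\]

\begin{corollary}[Conforming methods]\label{cor:conf}
Let $n$, $\O$, $A$ and $\mesh$ be arbitrary. Let $\disc$ be conforming, $\ud\in\cZ$ and $\tu_h=\Pab(\ud-\alpha^{-1}\bp_\disc)$. Then, with $C$ depending only on $\alpha$,
\[
\|\bu-\tu_h\|+\|\by-\by_\disc\|+\|\bp-\bp_\disc\|
\lesssim C(\sigma_\disc^2+h^2)\big(\|f+\bu\|+\|\by-\yd\|+|\ud|_\cZ\big).
\]
For $\XD=\G\,\Uh$ we have $\sigma_\disc\lesssim h$, and the rate is therefore $h^2$.
\end{corollary}

\begin{proof}
By Galerkin orthogonality,
\[
0\le((\G-\G_\disc)F,F)=\min_{v\in\XD}\|A^{1/2}\nabla(\G F-v)\|^2\le\Lambda\sigma_\disc^2\|F\|^2 .
\]
Since $\G-\G_\disc$ is self-adjoint, its norm on $L^2(\O)$ is at most $\Lambda\sigma_\disc^2$. Apply Theorem \ref{th:main} with $V=L^2(\O)$ and $\kappa\le1$. The last claim follows from $\lambda\|\nabla\G(F-\Proj F)\|\le\|F-\Proj F\|_{-1}$ and \eqref{approx.dual} below.
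\end{proof}

The bound $\sigma_\disc\le Ch$ also holds for conforming $\mathbb{P}_1$ elements on shape-regular meshes of convex polytopes with Lipschitz $A$, and for the Laplacian on suitably graded meshes of non-convex polygons \cite{BKP}. For the Laplacian, the rate $h^2$ of \cite{MR,ARW} is thus obtained without the structural assumption, and the mesh of the control need not be graded. Spaces such as $\G\,\Uh$ come from numerical homogenisation \cite{MP}; see \cite{CZLZ} for multiscale spaces in optimal control.

\begin{corollary}[nc$\mathbb{P}_1$ and hMFD schemes]\label{cor:nc}
Let $\O$ be a convex polytope in dimension 2 or 3, let $A$ be Lipschitz continuous, and let $\ud\in H^2(\O)$.
\begin{itemize}
\item For the nc$\mathbb{P}_1$ scheme on a conforming simplicial mesh satisfying \eqref{reg}, and for $f,\yd\in L^2(\O)$,
\[
\|\bu-\Pab(\ud-\alpha^{-1}\Pi_\disc\bp_\disc)\|\le Ch^2 .
\]
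\item For the hMFD schemes on the meshes of \cite[Corollary 3.8]{DNS} (polytopal meshes with cell points at the centroids and regularity factor at most $\eta$), and for $f,\yd\in H^1(\O)$,
\[
\|\Pab(\Proj\ud-\alpha^{-1}\bp_\mesh)-\bu_h\|\le Ch^2,\quad\mbox{where }(\bp_\mesh)_{|K}=\bp(\overline x_K).
\]
\end{itemize}
The constant $C$ depends only on the data of \eqref{ocp} and on $\eta$. No quasi-uniformity is required.
\end{corollary}

\begin{proof}
The operator $\G$ is bounded from $L^2(\O)$ to $H^2(\O)$ by \cite[Theorem 3.2.1.2]{Gri}. For nc$\mathbb{P}_1$, the bounds $C_\disc\le C$, $W_\disc(\varphi)\le Ch\|\varphi\|_{H^1(\O)^n}$ and $\|\G F-\G_\disc F\|\le Ch^2\|F\|$ are classical \cite{CR,GDM}. Theorem \ref{th:main} with $V=L^2(\O)$ and Proposition \ref{prop:par} give the claim. For hMFD, \assum{1} and \assum{2} are verified, without quasi-uniformity and without (A4), in the proof of \cite[Corollary 3.8]{DNS}, on the basis of \cite{DN}. Theorem \ref{th:II} then applies.
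\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of the weak norm estimate}

Tile $\R^n$ by a grid of closed cubes $Q$ of side $h$, and let $Q^*$ be the concentric cube of side $3h$. Almost every point lies in $3^n$ of the cubes $Q^*$. For each $K\in\mesh$, fix a cube $Q(K)$ that meets $K$, so that $K\subset Q(K)^*$. Let $\langle\phi\rangle_Q$ be the average of $\phi$ over $Q^*$, and let $M\phi\in\Uh$ be equal to $\langle\phi\rangle_{Q(K)}$ on $K$.

\begin{lemma}[Approximation on arbitrary meshes]\label{lem:approx}
For $\phi\in\cH$ and $F\in L^2(\O)$,
\begin{gather}
\|\phi-\Proj\phi\|\le\|\phi-M\phi\|\lesssim h\|\nabla\phi\|_{L^2(\R^n)},\label{approx}\\
\|F-\Proj F\|_{-1}\lesssim h\|F-\Proj F\|\le h\|F\|.\label{approx.dual}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality holds because $M\phi\in\Uh$. The cells with $Q(K)=Q$ are disjoint subsets of $Q^*$. The Poincar\'e inequality on cubes therefore gives
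\[
\|\phi-M\phi\|^2\le\sum_Q\|\phi-\langle\phi\rangle_Q\|_{L^2(Q^*)}^2\lesssim h^2\sum_Q\|\nabla\phi\|^2_{L^2(Q^*)}=3^nh^2\|\nabla\phi\|^2_{L^2(\R^n)}.
\]
For \eqref{approx.dual}, use $(F-\Proj F,w)=(F-\Proj F,w-\Proj w)$ and \eqref{approx}.
\end{proof}

Extend $A$ by $\lambda\,{\rm Id}$ outside $\O$. For $\phi,\psi\in\cH$, set
\[
\fa(\phi,\psi)=\int_{\R^n}A\nabla\phi\cdot\nabla\psi\dd x,\qquad[\phi]=\fa(\phi,\phi)^{1/2}.
\]
Let $k_t(x,y)$ be the heat kernel of $L$ on $\R^n$. It satisfies $\int_{\R^n}k_t(x,y)\dd y=1$ and Aronson's lower bound
\begin{equation}\label{aronson}
k_t(x,y)\ge c_1t^{-n/2}\exp(-c_2|x-y|^2/t)\qquad(t>0,\ x,y\in\R^n),
\end{equation}
where $c_1,c_2>0$ depend only on $n$, $\lambda$ and $\Lambda$; see \cite{Aronson} or \cite[Chapter 3]{Davies}. For $\phi\in\cH$, define
\[
R\phi(x)=\int_0^\infty e^{-s}\int_{\R^n}k_{sh^2}(x,y)\phi(y)\dd y\dd s .
\]
The operator $R$ preserves constants and coincides with $({\rm Id}+h^2L)^{-1}$ on $H^1(\R^n)$. Hence $R\phi\in\cH$, $\phi-R\phi\in H^1(\R^n)$ and
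\begin{equation}\label{res}
\int_{\R^n}(\phi-R\phi)v\dd x=h^2\fa(R\phi,v)\qquad\forall v\in H^1(\R^n).
\end{equation}

\begin{lemma}[Properties of the resolvent]\label{lem:res}
Let $\phi\in\cH$. Then
\begin{equation}\label{contract}
[R\phi]\le[\phi]\quad\mbox{and}\quad[\phi-R\phi]\le[\phi].
\end{equation}
There is $c_0>0$, depending only on $n$, $\lambda$ and $\Lambda$, such that if $\phi\ge0$ then, for every $Q$,
\begin{equation}\label{lower}
R\phi\ge c_0\langle\phi\rangle_Q\quad\mbox{a.e. on }Q^*.
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=\phi-R\phi$ in \eqref{res} shows that $\fa(R\phi,\phi-R\phi)\ge0$. Thus $[\phi]^2\ge[R\phi]^2+[\phi-R\phi]^2$, which proves \eqref{contract}. For \eqref{lower}, keep only $s\in[1,2]$ and $y\in Q^*$ in the definition of $R\phi$. For $x,y\in Q^*$ we have $|x-y|^2\le9nh^2$, so \eqref{aronson} gives $k_{sh^2}(x,y)\ge c_12^{-n/2}e^{-9nc_2}h^{-n}$.
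\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comm}]
Write $g^\pm=\max(\pm g,0)$. We consider the amounts by which $\Proj$ and $R$ fail to commute with the absolute value:
\begin{align*}
J(g)&=\Proj|g|-|\Proj g|=2\min(\Proj g^+,\Proj g^-)\quad\mbox{on }\O,\\
\Theta&=R|g|-|Rg|=2\min(Rg^+,Rg^-)\quad\mbox{on }\R^n.
\end{align*}
Both functions are non-negative. In Steps 1 and 2 we fix $w\in H^1_0(\O)$ with $w\ge0$.

\medskip
\textbf{Step 1}: estimate of $\Theta$.

Set $e=g-Rg\in H^1(\R^n)$. The triangle inequality gives
\begin{equation}\label{theta.split}
\Theta\le(R|g|-|g|)+|e|.
\end{equation}
Apply \eqref{res} and \eqref{contract} to $\phi=|g|$. Since $[\,|g|\,]=[g]$,
\begin{equation}\label{theta.1}
(R|g|-|g|,w)=-h^2\fa(R|g|,w)\le h^2[g][w].
\end{equation}
Next, apply \eqref{res} to $\phi=g$. For $v\in H^1_0(\O)$ we have $\fa(g,v)=(Lg,v)$, and so
\begin{equation}\label{eq.e}
(e,v)=h^2(Lg,v)-h^2\fa(e,v).
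\end{equation}
Suppose first that $w$ is bounded. For $\delta>0$, let $s_\delta(t)=t/\sqrt{t^2+\delta^2}$ and $v=s_\delta(e)w\in H^1_0(\O)$. Since $|s_\delta|\le1$, $s_\delta'\ge0$ and $w\ge0$,
\[
\fa(e,v)=\int_\O ws_\delta'(e)A\nabla e\cdot\nabla e\dd x+\int_\O s_\delta(e)A\nabla e\cdot\nabla w\dd x\ge-[e][w]\ge-[g][w].
\]
Insert this in \eqref{eq.e} and let $\delta\to0$ to obtain
\begin{equation}\label{theta.2}
(|e|,w)\le h^2\big(\|Lg\|\,\|w\|+[g][w]\big).
\end{equation}
For unbounded $w$, apply \eqref{theta.2} to $\min(w,m)$ and let $m\to\infty$. By \eqref{theta.split}, \eqref{theta.1}, \eqref{theta.2} and the Poincar\'e inequality in $H^1_0(\O)$,
\begin{equation}\label{theta}
(\Theta,w)\lesssim h^2|g|_\cZ\|\nabla w\|.
\end{equation}

\medskip
\textbf{Step 2}: estimate of $J(g)$.

We have $0\le J(g)\le\Proj|g-\Proj g|$, so $\|J(g)\|\le\|g-\Proj g\|$. Two applications of \eqref{approx} give
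\begin{equation}\label{J.1}
|(J(g),w-Mw)|\lesssim h^2|g|_\cZ\|\nabla w\|.
\end{equation}
To bound $(J(g),Mw)$, group the cells according to $Q(K)$. A sum of minima is at most the minimum of the sums, and $\langle w\rangle_Q\ge0$. Hence
\begin{align*}
(J(g),Mw)&=\sum_Q\langle w\rangle_Q\sum_{K:\,Q(K)=Q}2\min\Big(\int_Kg^+\dd x,\int_Kg^-\dd x\Big)\\
&\le\sum_Q\langle w\rangle_Q\;2\min\Big(\int_{Q^*}g^+\dd x,\int_{Q^*}g^-\dd x\Big)\\
&=\sum_Q2\min\big(\langle g^+\rangle_Q,\langle g^-\rangle_Q\big)\int_{Q^*}w\dd x .
\end{align*}
By \eqref{lower} applied to $g^+$ and $g^-$, we have $2\min(\langle g^+\rangle_Q,\langle g^-\rangle_Q)\le c_0^{-1}\Theta$ a.e.\ on $Q^*$. Therefore $(J(g),Mw)\le3^nc_0^{-1}(\Theta,w)$. With \eqref{theta} and \eqref{J.1}, this gives $(J(g),w)\lesssim h^2|g|_\cZ\|\nabla w\|$.

For $w\in H^1_0(\O)$ of arbitrary sign, $(J(g),w)\le(J(g),|w|)$ because $J(g)\ge0$. We have proved that
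\begin{equation}\label{J}
\|J(g)\|_{-1}\lesssim h^2|g|_\cZ\qquad\forall g\in\cZ .
\end{equation}

\medskip
\textbf{Step 3}: conclusion.

Since $\Pab$ is 1-Lipschitz, \eqref{approx} gives $\|r\|\le\|g-\Proj g\|\lesssim h|g|_\cZ$. The function $\Pab(s)$ is the sum of an affine function and of $\frac12|s-a|-\frac12|s-b|$, where a term is omitted if the corresponding bound is infinite. With the same convention,
\begin{equation}\label{r.split}
r=\big(\Pab(g)-\Proj\Pab(g)\big)+\tfrac12J(g-a)-\tfrac12J(g-b).
\end{equation}
We have $\Pab(g)\in\cH$ and $|\nabla\Pab(g)|\le|\nabla g|$. By Lemma \ref{lem:approx}, the first term of \eqref{r.split} has $\|\cdot\|_{-1}$ norm $\lesssim h^2|g|_\cZ$. The other two terms are bounded by \eqref{J}, since adding a constant to $g$ does not change $|g|_\cZ$.
\end{proof}

\subsection{Proof of the super-convergence estimates}

From now on,
\[
g=\ud-\alpha^{-1}\bp,\qquad r=\bu-\hu=\Pab(g)-\Pab(\Proj g),\qquad d=\bu_h-\hu\in\Uh .
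\]
By \eqref{kkt.h} and \eqref{def.pp},
\begin{equation}\label{d.lip}
\|d\|\le\alpha^{-1}\|\Proj(\bp-\Pi_\disc\bp_\disc)\|.
\end{equation}

\begin{lemma}[Stability of the discrete optimality system]\label{lem:stab}
Let $V$ be a closed subspace of $L^2(\O)$ containing $\Pi_\disc\XD$. Set
\begin{gather*}
\xi=\PrV\by-\Pi_\disc\by_\disc,\\
e_y=\PrV\by-\G_\disc(f+\bu),\qquad e_p=\Proj\big(\bp-\G_\disc(\by-\yd)\big).
\end{gather*}
Then
\begin{gather}
\xi=e_y+\G_\disc(r-d),\qquad\G_\disc(\by-\yd)-\Pi_\disc\bp_\disc=\G_\disc\xi,\label{ident}\\
\big(\alpha\|d\|^2+\|\xi\|^2\big)^{1/2}\le\alpha^{-1/2}\|e_p\|+\|e_y\|+\|\G_\disc r\|.\label{stab.opt}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{ident} follow from \eqref{kkt.h}, from $\bu-\bu_h=r-d$ and from $\G_\disc\PrV=\G_\disc$. Since $\Pab$ is non-decreasing and 1-Lipschitz,
\[
\big(\Pab(s)-\Pab(t)\big)^2\le\big(\Pab(s)-\Pab(t)\big)(s-t).
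\]
Apply this with $s=\Proj(\ud-\alpha^{-1}\Pi_\disc\bp_\disc)$ and $t=\Proj g$, and integrate over $\O$. Using $d\in\Uh$, the symmetry of $\G_\disc$ and \eqref{ident}, we find
\[
\alpha\|d\|^2\le(\bp-\Pi_\disc\bp_\disc,d)=(e_p,d)+(\xi,\G_\disc d)=(e_p,d)+(\xi,e_y+\G_\disc r)-\|\xi\|^2 .
\]
The Cauchy--Schwarz inequality gives \eqref{stab.opt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\leavevmode

\textbf{Step 1}: estimate of $r$.

For $z\in\cZ$, set $g_z=z-\alpha^{-1}\bp\in\cZ$ and $r_z=\Pab(g_z)-\Pab(\Proj g_z)$. Then $\|r-r_z\|\le2\|\ud-z\|$. By Theorem \ref{th:comm}, \eqref{dual} and \eqref{p.Z},
\[
\|r_z\|_{-1}+\|r_z\|_{-1,\disc}\lesssim(1+\kappa)h^2\big(|z|_\cZ+\alpha^{-1}\|\by-\yd\|\big).
\]
Use \eqref{stab} and take the infimum over $z$ to get
\begin{equation}\label{r.est}
\|r\|_{-1}+\|\G_\disc r\|\lesssim(1+\kappa)\Rh .
\end{equation}

\textbf{Step 2}: proof of \eqref{main.1}.

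Since $\Uh\subset V$, we have $\Proj=\Proj\PrV$, and so $\|e_y\|+\|e_p\|\le\Epde$. By \eqref{stab.opt} and \eqref{r.est}, $\|d\|$ and $\|\xi\|$ satisfy the bound in \eqref{main.1}. So does the adjoint error, by \eqref{stab} and the identity
\begin{equation}\label{p.split}
\PrV\bp-\Pi_\disc\bp_\disc=\big(\PrV\bp-\G_\disc(\by-\yd)\big)+\G_\disc\xi .
\end{equation}
Finally, $\|\tu-\tu_h\|\le\alpha^{-1}\|\PrV\bp-\Pi_\disc\bp_\disc\|$ and $\|\bu-\bu_h\|_{-1}\lesssim\|r\|_{-1}+\|d\|$.

\medskip
\textbf{Step 3}: proof of \eqref{main.2} and \eqref{main.3}.

We have $\|\xi\|\le\Eopt$, and $\|d\|\le\alpha^{-1}\Eopt$ by \eqref{d.lip}. The first term of $\Epde$ is the norm of $e_y=\xi+\G_\disc d-\G_\disc r$, and the second is at most $\Eopt+\|\G_\disc\xi\|$ by \eqref{p.split}. Hence \eqref{main.2} follows from \eqref{stab} and \eqref{r.est}. For \eqref{main.3}, take $z=\ud$ in \eqref{def.R}.
\end{proof}

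\begin{proof}[Proof of Theorem \ref{th:II}]
Here $C$ has the dependencies stated in the theorem, and $N$ denotes the sum of the three norms on its right-hand side. After extension of $\ud$ to $\R^n$, we have $g\in\cZ$ and $|g|_\cZ\le CN$. Take $V=\Pi_\disc\XD$. By \assum{1} and elliptic regularity, for all $F\in H^1(\O)$,
\begin{equation}\label{A1.cons}
\|\PrV\G F-\G_\disc F\|+\|\Proj(\G F-\G_\disc F)\|\le Ch^2\|F\|_{H^1(\O)}.
\end{equation}
In particular, $\|e_y\|+\|e_p\|\le Ch^2N$. It remains to estimate $\G_\disc r$. We cannot apply \eqref{A1.cons} to $r$, which is not in $H^1(\O)$, so we first replace $r$ by a smooth function with the same cell averages.

\medskip
\textbf{Step 1}: regularisation of $r$.

Let $h_K=\diam(K)$. Each cell satisfies the Poincar\'e inequality
\begin{equation}\label{poinc}
\|g-\Proj g\|_{L^2(K)}\le Ch_K\|\nabla g\|_{L^2(K)}.
\end{equation}
Indeed, take $\overline x_K=0$. Then $tK\subset K$ for $t\in(0,1]$, and integration along rays gives $\int_K|g(x)-g(x/\eta)|^2\dd x\le\eta^nh_K^2\|\nabla g\|^2_{L^2(K)}$. The set $K/\eta$ lies in the inscribed ball, where the usual Poincar\'e inequality applies.

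By \eqref{reg}, there is a smooth $\beta_K$, compactly supported in the inscribed ball, with average 1 over $K$ and $|\nabla\beta_K|\le C/h_K$. Set
\[
q=\sum_{K\in\mesh}(\Proj r)_{|K}\,\beta_K\in H^1_0(\O).
\]
Then $\Proj q=\Proj r$. Since $|r|\le|g-\Proj g|$, \eqref{poinc} gives $\|q\|_{H^1(\O)}\le C\|\nabla g\|\le CN$.

\medskip
\textbf{Step 2}: estimate of $\G_\disc r$.

As $\hu\in\Uh$, we have $r-q=({\rm Id}-\Proj)(\bu-q)$. This function is orthogonal to $\Uh$, and $\|r-q\|\le ChN$ by \eqref{approx}. By \assum{2} and \eqref{approx.dual},
\[
\|r-q\|_{-1,\disc}+\|r-q\|_{-1}\le Ch^2N.
\]
Theorem \ref{th:comm} then gives $\|\G q\|\le C\|q\|_{-1}\le Ch^2N$. Using \eqref{stab} and \eqref{A1.cons},
\[
\|\G_\disc r\|\le\|\G_\disc(r-q)\|+\|\G_\disc q-\PrV\G q\|+\|\G q\|\le Ch^2N .
\]

\textbf{Step 3}: conclusion.

Lemma \ref{lem:stab} now gives $\|\xi\|\le Ch^2N$. By \assum{1} and \eqref{stab}, the same bound holds for
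\begin{align*}
\by_\mesh-\Pi_\disc\by_\disc&=\big(\by_\mesh-\G_\disc(f+\bu)\big)+\xi-e_y,\\
\bp_\mesh-\Pi_\disc\bp_\disc&=\big(\bp_\mesh-\G_\disc(\by-\yd)\big)+\G_\disc\xi .
\end{align*}
The estimate on the post-processed controls follows because $\Pab$ is 1-Lipschitz.
\end{proof}

\section{Sharpness of the rates}\label{sec:ex}

In both examples $\O=(0,1)^n$, $V=L^2(\O)$, and $\mesh_k$ is the mesh of cubes of side $\ell_k=2^{-k}$, so that $h=\sqrt n\,\ell_k$. The data are built from an eigenfunction $\phi\in H^1_0(\O)$ with $L\phi=\mu\phi$. Given $\ud$, $a$ and $b$, we take
\begin{equation}\label{ex.data}
f=-\Pab(\ud+\phi),\qquad\yd=\alpha\mu\phi .
\end{equation}
The solution of \eqref{kkt} is then $\by=0$, $\bp=-\alpha\phi$ and $\bu=\Pab(\ud+\phi)$.

Let $\disc$ be any conforming GD with $\phi\in\XD$. Then $\G_\disc\phi=\mu^{-1}\phi$, so $\Epde=0$, and $\kappa\le1$. The whole error is therefore due to the discretisation of the control. By \eqref{kkt.h}, $\bp-\bp_\disc=\G_\disc^2(r-d)$. Testing with $\phi$ gives
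\begin{equation}\label{ex.id}
\mu^2(\bp-\bp_\disc,\phi)+(d,\phi)=(r,\phi).
\end{equation}
With \eqref{d.lip}, this yields
\begin{equation}\label{ex.low}
|(r,\phi)|\le(\mu^2+\alpha^{-1})\|\phi\|\,\|\bp-\bp_\disc\|.
\end{equation}

\subsection{Example 1: the rate $h^2$ is optimal}

Take $A={\rm Id}$, $\phi=\prod_j\sin(\pi x_j)$, $\ud=0$ and $(a,b)=(-\infty,\infty)$. Then $r=\phi-\Proj\phi$ and $\bu-\tu_h=\alpha^{-1}(\bp_\disc-\bp)$. By \eqref{ex.low},
\[
\|\bu-\tu_h\|\ge\frac{\|\phi-\Proj\phi\|^2}{(1+\alpha\mu^2)\|\phi\|}.
\]
A Taylor expansion shows that $\|\phi-\Proj\phi\|^2\sim\frac1{12}\ell_k^2\|\nabla\phi\|^2$ as $k\to\infty$. The error is thus bounded below by a positive multiple of $h^2$.

\subsection{Example 2: a smooth desired control is not enough}

One may ask whether the condition $\ud\in\cZ$ can be replaced by $\ud\in H^2(\O)$ for general $A$. The answer is negative.

\begin{proposition}\label{prop:counter}
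Let $\theta\in[0,1)$, $\alpha>0$, $a=0$ and $b=\infty$. There exist a uniformly elliptic $A\in C^{0,\theta}(\overline\O)$ (continuous if $\theta=0$), an analytic $\ud$, Lipschitz data $f$ and $\yd$, and $c>0$ with the following property. For every conforming GD with $\bp\in\XD$ we have $\Epde=0$, and on $\mesh_k$, for $k$ large,
\[
\|\bp-\bp_\disc\|\ge c\,h^{1+\theta}|\ln h|^{-3}.
\]
If $\XD=\R\bp$, the same lower bound holds for $\|\bu-\tu_h\|$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: construction of the data.

For $k_0$ large enough, there are disjoint intervals $I_k\subset[\frac18,\frac38]$, $k\ge k_0$, such that $|I_k|\ge k^{-2}$ and the endpoints of $I_k$ lie in $\ell_k\mathbb{Z}$. Fix a non-zero $\beta\in C_c^\infty(0,1)$ with zero average and $|\beta'|\le1$, and extend it periodically. Define
\[
g_1(t)=k^{-1}\ell_k^{1+\theta}\beta(t/\ell_k)\quad\mbox{for }t\in I_k,
\]
$g_1=0$ elsewhere on $[0,\frac12]$, and $g_1(1-t)=g_1(t)$. Then $g_1\in C^1([0,1])$ and $|g_1'|\le1$. Moreover $g_1'\in C^{0,\theta}([0,1])$: it vanishes at the endpoints of each $I_k$, and for $t,t'\in I_k$,
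\[
|g_1'(t)-g_1'(t')|\le C\ell_k^\theta\min(1,|t-t'|/\ell_k)\le C|t-t'|^\theta .
\]

Let $\phi_1(t)=\sin(\pi t)+g_1(t)$. Since $\pi\cos(3\pi/8)>1$, we have $\phi_1'>0$ on $[0,\frac12)$. By symmetry, $\phi_1>0$ on $(0,1)$. The function
\[
A_1(t)=\frac1{\phi_1'(t)}\int_t^{1/2}\phi_1(\tau)\dd\tau
\]
equals $\pi^{-2}$ on $[\frac38,\frac58]$. It is therefore positive and of class $C^{0,\theta}$ on $[0,1]$, and $-(A_1\phi_1')'=\phi_1$. With $S(x)=\prod_{j\ge2}\sin(\pi x_j)$, set
\[
A={\rm diag}(A_1(x_1),1,\dots,1),\qquad\phi=\phi_1(x_1)S,\qquad\ud=-\sin(\pi x_1)S .
\]
Then $L\phi=\mu\phi$ with $\mu=1+(n-1)\pi^2$. Define $f$ and $\yd$ by \eqref{ex.data}. We obtain $g=\ud+\phi=g_1(x_1)S$ and $\bu=g^+$.

\medskip
\textbf{Step 2}: the adjoint state.

By \eqref{r.split}, $r=(\bu-\Proj\bu)+\frac12J(g)$. The product of the first term with $\phi$ is $\mathcal O(h^2)$, by Lemma \ref{lem:approx}. On the cells of $\mesh_k$ where $x_1\in I_k$, we have $\Proj g=0$, and therefore
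\[
J(g)=\Proj|g|=k^{-1}\ell_k^{1+\theta}\|\beta\|_{L^1(0,1)}\Proj S .
\]
Now $J(g)\ge0$ and $\phi\ge0$ everywhere, $\phi_1\ge\phi_1(\frac18)>0$ on $I_k$, and $|I_k|\ge k^{-2}$. Hence, for $k$ large,
\[
(r,\phi)\ge c\,k^{-3}\ell_k^{1+\theta}-C\ell_k^2\ge\tfrac c2\,k^{-3}\ell_k^{1+\theta}.
\]
The first claim follows from \eqref{ex.low}.

\medskip
\textbf{Step 3}: the control.

If $\XD=\R\phi$, write $\bp-\bp_\disc=\alpha t\phi$ with $t\in\R$. Then $d=(\Proj g+t\Proj\phi)^+-(\Proj g)^+$. If $t\le0$, the left-hand side of \eqref{ex.id} would be non-positive, which contradicts Step 2. So $t>0$. On $\{x_1<\frac18\}$ we have $g=0$, and thus $\tu_h-\bu=(g+t\phi)^+-g^+=t\phi$. It follows that $\|\bu-\tu_h\|$ is at least a fixed positive multiple of $\|\bp-\bp_\disc\|$.
\end{proof}

For $\ud\in H^2(\O)$, the rate $h^{1+\theta}$ given by Theorem \ref{th:main} and Proposition \ref{prop:par} is therefore optimal for every $\theta\in[0,1]$, up to a logarithmic factor when $\theta<1$.

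\section{Appendix}\label{sec:app}

\subsection{Estimates of $\kappa$ and $\Rh$}

\begin{proof}[Proof of Proposition \ref{prop:par}]
(i) Take $w=v$ in \eqref{def.kappa}.

\smallskip
(ii) Let $\|\nabla_\disc v\|=1$, and let $U$ and $\Gamma$ be the extensions by zero of $\Pi_\disc v$ and $\nabla_\disc v$. The hypothesis implies that the distribution $\nabla U-\Gamma$ has norm at most $C_Wh$ in $H^{-1}(\R^n)^n$. Denoting the unitary Fourier transform by $\mathcal F$, we get
\[
|\zeta|\,|\mathcal FU(\zeta)|\le|\mathcal F\Gamma(\zeta)|+(1+|\zeta|)m(\zeta),\qquad\|m\|_{L^2(\R^n)}\le C_Wh,
\]
for some $m\ge0$. Multiplication by $\min(h,1/|\zeta|)$ gives
\[
\min(h|\zeta|,1)\,|\mathcal FU|\le h|\mathcal F\Gamma|+(1+h)m .
\]
Let $U_h$ be the smooth function whose Fourier transform is the restriction of $\mathcal FU$ to $\{|\zeta|\le1/h\}$. Since $h\le\diam(\O)$,
\begin{equation}\label{app.1}
\|U-U_h\|_{L^2(\R^n)}+h\|\nabla U_h\|_{L^2(\R^n)}\le Ch(1+C_W).
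\end{equation}

Cover $\Sigma=\{x\in\O:\dist(x,\partial\O)<h\}$ by the balls $B$ of radius $2h$ centred at a maximal $h$-separated subset of $\partial\O$. These balls have bounded overlap. Since $\O$ is Lipschitz, $|B\setminus\O|\ge c|B|$, and the Poincar\'e inequality on $B$ gives
\[
\|U_h\|_{L^2(B)}\le C\big(h\|\nabla U_h\|_{L^2(B)}+\|U_h\|_{L^2(B\setminus\O)}\big).
\]
Outside $\O$ we have $U_h=U_h-U$. Summing the squares and using \eqref{app.1} gives $\|U_h\|_{L^2(\Sigma)}\le Ch(1+C_W)$. The function $w=\min(1,\dist(\cdot,\partial\O)/h)\,U_h$ on $\O$ belongs to $H^1_0(\O)$, and
\[
\|\Pi_\disc v-w\|+h\|\nabla w\|\le\|U-U_h\|+h\|\nabla U_h\|+2\|U_h\|_{L^2(\Sigma)}\le Ch(1+C_W).
\]

\smallskip
(iii) Extend $\ud$ to $H^2(\R^n)$. Extend $A$ to $\R^n$ with the same H\"older exponent (boundedly if $\theta=0$), and mollify it at the scale $h$. This gives $A_h$ with $|A-A_h|\le Ch^\theta$ and $|\nabla A_h|\le Ch^{\theta-1}$. Let $e\in H^1_0(\O)$ solve
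\[
(e,v)+h^2(A\nabla e,\nabla v)=h^2\big((A-A_h)\nabla\ud,\nabla v\big)\qquad\forall v\in H^1_0(\O).
\]
The choice $v=e$ gives $\|e\|+h\|\nabla e\|\le Ch^{1+\theta}\|\nabla\ud\|$. The function $z=\ud-e$ satisfies $Lz=-\dv(A_h\nabla\ud)+h^{-2}e$ in $\O$. Hence $z\in\cZ$ and
\[
\|\ud-z\|+h^2|z|_\cZ\le Ch^{1+\theta}\|\ud\|_{H^2(\O)}.\qedhere
\]
\end{proof}

\end{document}
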